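\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RS}{\widehat{\mathbb C}}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\content}{\mathcal H^1_\infty}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{Area}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of rigidity for circle domains]{A short proof of rigidity for circle domains under the quasihyperbolic condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ntalampekos and Younsi proved that if the quasihyperbolic distance of a circle domain is square integrable, then the only conformal maps from it onto circle domains are M\"obius transformations. We give a short and elementary proof. A covering argument on a tree of Whitney squares shows that point components add no length to the image of a typical line. Fubini's theorem and the area theorem do the rest. The proof needs no continuous extension to the boundary, no reflections, no quasiconformal maps and no removability theorem.
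\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By a \textit{circle domain} we mean a domain in the Riemann sphere $\RS$ whose complementary components are closed round disks or points; equivalently, its boundary components are circles or points. Koebe conjectured in 1908 that every domain can be mapped conformally onto a circle domain. The finitely connected case is due to Koebe, the countably connected case to He and Schramm \cite{HS93}, and a proof of the general case was recently announced by OpenAI \cite{OAIKoebe}. This paper concerns the uniqueness of such maps.

\begin{definition}
A circle domain is \textit{conformally rigid} if all conformal maps from it onto circle domains are restrictions of M\"obius transformations.
\end{definition}

Rigidity holds in the countably connected case \cite{HS93} and, more generally, when the boundary has $\sigma$-finite length \cite{HS94}. It fails for the complement of a Cantor set of positive area. He and Schramm conjectured that it is equivalent to the \textit{conformal removability} of the boundary, that is, to the property that all homeomorphisms of $\RS$ conformal off the boundary are M\"obius. Rajala \cite{Raj} showed that rigidity does not imply removability. The other implication is the main result of the preprint \cite{OAI}; see also \cite{N26} and the survey \cite{NY26}.

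Our purpose is to give a simple proof of the following theorem. Here $k_D$ is the quasihyperbolic distance of $D$, defined in Section \ref{sec:qh}.

\begin{theorem}[Ntalampekos--Younsi {\cite[Theorem 1.6]{NY}}]
\label{thm:main}
Let $\Omega$ be a circle domain with $\infty\in\Omega$ and $\RS\setminus\Omega\subset B(0,R)$, and set $D=\Omega\cap B(0,R)$. If
\begin{equation}
\label{eq:qh}
\int_D k_D(x,x_0)^2\,dx<\infty
\end{equation}
for some $x_0\in D$, then $\Omega$ is conformally rigid.
\end{theorem}

The \textit{quasihyperbolic condition} \eqref{eq:qh} comes from the work of Jones and Smirnov \cite{JS}, who showed that it makes the boundary removable. It holds for H\"older domains, and hence for John domains \cite{SS}.

We know of three earlier routes to Theorem \ref{thm:main}. The original proof extends the given map to a homeomorphism of the closures, continues it by reflections, shows that the result is uniformly quasiconformal, and ends with a deformation of a Schottky group. The second route shows that $\partial\Omega$ is countably negligible for extremal distances \cite{N24} and applies the rigidity theorem of \cite{N23}, which also rests on boundary extension and reflection. The third combines \cite{JS} with \cite{OAI}. The argument of \cite{OAI} has three stages. First, totally disconnected removable sets are shown to be removable for continuous Sobolev functions. Next, since the given map may be discontinuous at the boundary, a construction of ``masks'' is used to bring that result to bear on it; the outcome is that point components are negligible along almost every line. Finally, a flux inequality is compared with area bounds. Under \eqref{eq:qh} the Sobolev removability theorem of \cite{JS} can stand in for the first stage, and this is the shortest earlier route known to us.

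The proof below dispenses with Sobolev removability and with the masks as well. Let $f\colon\Omega\to\Omega^*$ be a conformal map onto a circle domain, with $f(z)=z+O(1/z)$ at infinity. We arrange the Whitney squares of $D$ in a tree. For almost every line $L$, the squares whose shadows meet $L$ form a subtree whose image under $f$ has finite length. The point components of $\C\setminus\Omega^*$ that come from $L$ are limits of this image, so they form a set of length zero (Lemma \ref{lem:null}). This requires no continuity of $f$ at the circles. Integrating over horizontal and vertical lines, we then obtain
\[
\pi R^2\le\int_D|f'|+\pi\sum_j r_jr_j^*,
\]
where $r_j$ and $r_j^*$ are the radii of corresponding complementary components. It follows that the curve $f(\partial B(0,R))$ encloses area at least $\pi R^2$, and the area theorem forces $f$ to be the identity. At no point do we have to show that circles correspond to circles.

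Two of the ingredients are due to others. The estimate for shadows (Lemma \ref{lem:shadows}), and the idea of summing over the squares whose shadows meet a line, are from Jones and Smirnov \cite{JS}. The passage from lines to a flux inequality and then to areas is the scheme with which \cite{OAI} concludes, as outlined in Section 1.2 there, and we claim no novelty for it. What we add is the direct link between the two, Lemma \ref{lem:null}, which makes the whole proof elementary. We also note that inequalities like that of Lemma \ref{lem:segment} underlie Schramm's transboundary extremal length \cite{Sch}, that Ntalampekos and Rajala \cite{NR} deduced rigidity from such an inequality on almost every curve, and that Bonk \cite{Bonk} used a related length--area argument for square domains. Everything is proved in full, apart from the Whitney decomposition, Koebe's distortion theorem, the area theorem and two classical facts of plane topology.

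The paper is organized as follows. Sections \ref{sec:qh} and \ref{sec:top} collect preliminaries on shadows and on complementary components. In Section \ref{sec:null} we show that point components are negligible, and in Section \ref{sec:flux} we derive the flux inequality. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:remarks} explains why the same argument gives the rigidity theorems of He and Schramm.

\section{Preliminaries on the quasihyperbolic condition}
\label{sec:qh}

Let $D\subset\C$ be a bounded domain and let $\delta(x)=\dist(x,\partial D)$. The \textit{quasihyperbolic length} of a rectifiable path $\gamma$ in $D$ is $\int_\gamma ds/\delta$, and $k_D(x,y)$ is the infimum of these lengths over paths from $x$ to $y$. We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$.

By \cite[Chapter VI, Theorem 1]{Stein}, $D$ is the union of a family $\W$ of closed \textit{Whitney squares}, which have disjoint interiors and satisfy
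\[
\diam Q\le\dist(Q,\partial D)\le4\diam Q.
\]
A square that meets $B(x,\delta(x)/2)$ has diameter comparable to $\delta(x)$, so the number of such squares is bounded by an absolute constant. In particular, each square meets only finitely many others.

Fix a square $Q_0$ containing $x_0$. A \textit{chain} is a finite sequence of squares in which consecutive ones intersect. The \textit{level} $n(Q)$ of a square $Q$ is the least number of squares in a chain from $Q_0$ to $Q$. We have
\begin{equation}
\label{eq:level}
n(Q)\lesssim1+k_D(x,x_0)\qquad(x\in Q).
\end{equation}
Indeed, a path from a point $y$ with quasihyperbolic length at most $1/4$ cannot leave $B(y,\delta(y)/2)$, where $\delta\le3\delta(y)/2$, so it meets a bounded number of squares. We can join $x_0$ to $x$ by at most $4k_D(x,x_0)+5$ such paths, and the squares that they meet contain a chain from $Q_0$ to $Q$.

There are finitely many squares of each level. Every $Q\ne Q_0$ meets a square of level $n(Q)-1$; we choose one and call it the \textit{parent} of $Q$. This makes $\W$ a tree with root $Q_0$. We write $P\succeq Q$ if $P$ is $Q$ or a descendant of $Q$, and we define the \textit{shadow} of $Q$ and its size by
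\[
S(Q)=\overline{\bigcup_{P\succeq Q}P},\qquad s(Q)=\diam S(Q).
\]

\begin{lemma}[Jones--Smirnov]
\label{lem:shadows}
If \eqref{eq:qh} holds, then $\sum_{Q\in\W}s(Q)^2<\infty$.
\end{lemma}

\begin{proof}
Let $n=n(Q)$. Each descendant of $Q$ is reached by a chain $Q=P_n,P_{n+1},\dots,P_m$ with $P_i\succeq Q$ and $n(P_i)=i$. By the Cauchy--Schwarz inequality,
\[
\bigg(\sum_{i=n}^m\diam P_i\bigg)^2\le\bigg(\sum_{i\ge n}i^{-3/2}\bigg)\sum_{P\succeq Q}n(P)^{3/2}(\diam P)^2.
\]
Therefore
\[
s(Q)^2\lesssim n(Q)^{-1/2}\sum_{P\succeq Q}n(P)^{3/2}(\diam P)^2.
\]
Now sum over $Q$. Given $P$ and $1\le i\le n(P)$, there is exactly one $Q$ of level $i$ with $P\succeq Q$, and $\sum_{i\le n(P)}i^{-1/2}\le2n(P)^{1/2}$. Using \eqref{eq:level}, we get
\[
\sum_{Q\in\W}s(Q)^2\lesssim\sum_{P\in\W}n(P)^2(\diam P)^2\lesssim\int_D\big(1+k_D(x,x_0)\big)^2\,dx<\infty.\qedhere
\]
\end{proof}

We measure length by the \textit{Hausdorff content} $\content(X)$, the infimum of $\sum_i\diam X_i$ over countable covers of $X$ by sets $X_i$. It is monotone and countably subadditive, and $\content(X)\le\diam X$. Equality holds if $X$ is connected, because for $p\in X$ the $1$-Lipschitz function $z\mapsto|z-p|$ maps $X$ onto an interval.

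\section{Preliminaries from plane topology}
\label{sec:top}

From now on $\Omega$ and $\Omega^*$ are circle domains containing $\infty$, and $f\colon\Omega\to\Omega^*$ is a conformal map with $f(z)=z+O(1/z)$ as $z\to\infty$. As before, $\RS\setminus\Omega\subset B(0,R)$ and $D=\Omega\cap B(0,R)$. We use two classical facts.

\begin{enumerate}[(T1)]
\item If $K$ is a component of a compact set $M\subset\C$, then every neighborhood of $K$ contains a Jordan curve that surrounds $K$ and avoids $M$ (Zoretti's theorem \cite[Corollary 3.11, p.~35]{Why}).
\item A Jordan curve in a domain of $\RS$ divides that domain into exactly two components, one on each side of the curve \cite[Chapter V, Theorem 10.2]{Newman}.
\end{enumerate}

Call a bounded Jordan region $U$ \textit{admissible} if $\partial U\subset\Omega$, and let $U^*$ be the bounded Jordan region enclosed by $f(\partial U)$. By (T2), and since $f(\infty)=\infty$,
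\begin{equation}
\label{eq:sides}
f(U\cap\Omega)=U^*\cap\Omega^*.
\end{equation}
The next statement is the standard correspondence of complementary components; compare \cite[Section 1]{HS93}.

\begin{lemma}
\label{lem:components}
There is a bijection $B\mapsto B^*$ from the components of $\C\setminus\Omega$ onto those of $\C\setminus\Omega^*$ with the following properties. For $z\in\C$, put $\Phi(z)=\{f(z)\}$ if $z\in\Omega$, and $\Phi(z)=B^*$ if $z$ lies in the component $B$. Then
\begin{enumerate}[\upshape(i)]
\item $\Phi(z)\subset U^*$ whenever $U$ is admissible and $z\in U$;
\item the set $\{z\in\C:\Phi(z)\subset V\}$ is open for every open set $V\subset\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U_1,U_2$ are admissible and $\overline{U_2}\subset U_1$, then $f(\partial U_2)\subset U_1^*$ by \eqref{eq:sides}, so $\overline{U_2^*}\subset U_1^*$. A component $B$ is a disk or a point, so (T1) provides admissible regions $U_n$ with $\overline{U_{n+1}}\subset U_n$ and $\bigcap_nU_n=B$. Define
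\[
B^*=\bigcap_nU_n^*=\bigcap_n\overline{U_n^*}.
\]
This is a continuum, and it avoids $\Omega^*$ by \eqref{eq:sides}. It is a whole component of $\C\setminus\Omega^*$, because no component can cross a curve $\partial U_n^*\subset\Omega^*$.

An admissible region $U$ that meets $B$ contains $B$, hence contains some $\overline{U_n}$, and so $B^*\subset U^*$. Together with \eqref{eq:sides} this proves (i). If $B^*\subset V$ with $V$ open, then $U_n^*\subset V$ for some $n$, and (i) gives $\Phi(z)\subset V$ for all $z\in U_n$. With the continuity of $f$ in $\Omega$, this proves (ii).

Finally, apply the same construction to $f^{-1}$. By (i), it sends $B^*$ to a component contained in every $U_n$, that is, to $B$. By symmetry the two correspondences are inverse to each other.
\end{proof}

Let $B_1^*,B_2^*,\dots$ be the non-degenerate components of $\C\setminus\Omega^*$; the list may be finite or empty. Write $a_j^*$ and $r_j^*$ for the center and radius of $B_j^*$. The corresponding component $B_j$ of $\C\setminus\Omega$ has center $a_j$ and radius $r_j\ge0$. It may be a point, in which case $\partial B_j=B_j$.

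Let $A$ be the area enclosed by $f(\partial B(0,R))$. By (i), this curve surrounds the disjoint sets $f(D),B_1^*,B_2^*,\dots$, so
\begin{equation}
\label{eq:areas}
\area(D)+\pi\sum_jr_j^2\le\pi R^2,\qquad\int_D|f'|^2+\pi\sum_j(r_j^*)^2\le A.
\end{equation}
In particular, $\sum_jr_jr_j^*<\infty$.

\section{Point components carry no length}
\label{sec:null}

For a line $L\subset\C$, let $E_L$ be the set of points $w$ such that $\{w\}=B^*$ for some component $B$ of $\C\setminus\Omega$ that meets $L$. The following lemma is the only place where the quasihyperbolic condition is used.

\begin{lemma}
\label{lem:null}
If \eqref{eq:qh} holds, then $\content(E_L)=0$ for almost every horizontal line $L$ and almost every vertical line $L$.
\end{lemma}

\begin{proof}
Koebe's distortion theorem \cite[Theorem 1.3]{Pom} states that $|g'(z)|/|g'(c)|$ lies between two positive absolute constants if $g$ is univalent in $B(c,r)$ and $|z-c|\le r/2$. We apply it to $f$, with $c$ the center of a Whitney square $Q$ of $D$ and $r=\diam Q$. This gives $(\diam f(Q))^2\lesssim\int_Q|f'|^2$, so $\sum_Q(\diam f(Q))^2<\infty$ by \eqref{eq:areas}. By Lemma \ref{lem:shadows} and the Cauchy--Schwarz inequality,
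\[
\sum_{Q\in\W}s(Q)\diam f(Q)<\infty.
\]
The heights of the horizontal lines that meet $S(Q)$ form a compact set of measure at most $s(Q)$. Integrating over the height, we see that almost every horizontal line $L$ satisfies
\begin{equation}
\label{eq:tree}
\sum_{Q\in\T}\diam f(Q)<\infty,\qquad\text{where }\T=\{Q\in\W:S(Q)\cap L\ne\emptyset\}.
\end{equation}
The same is true of almost every vertical line. Fix a line with this property.

The family $\T$ contains the parent of each of its members. Hence, for $Q\in\T$, any two squares of $\T_Q=\{P\in\T:P\succeq Q\}$ are joined by a chain of distinct squares of $\T_Q$. It follows that $\bigcup_{P\in\T_Q}f(P)$, and so also its closure, has diameter at most $\sum_{P\in\T_Q}\diam f(P)$. Let $K_n$ be the union of these closures over the finitely many $Q\in\T$ of level $n$. Then $K_n$ is closed, it contains $f(P)$ for every $P\in\T$ with $n(P)\ge n$, and
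\[
\content(K_n)\le\sum_{P\in\T,\ n(P)\ge n}\diam f(P).
\]
By \eqref{eq:tree}, the right side tends to $0$ as $n\to\infty$. It remains to show that $E_L\subset K_n$ for every $n$.

Let $w\in E_L$, say $\{w\}=B^*$, and pick $z\in L\cap\partial B$. Then $z\in\overline D\setminus D$ and $\Phi(z)=\{w\}$. For each $m$, the set $\overline D$ is the union of the finitely many squares of level less than $m$ and the shadows of the finitely many squares of level $m$. So $z\in S(P_m)$ for some square $P_m$ of level $m$, and in particular $P_m\in\T$. Choose $z_m\in P_m$. Then $|z_m-z|\le s(P_m)\to0$ by Lemma \ref{lem:shadows}, and hence $f(z_m)\to w$ by Lemma \ref{lem:components}(ii). Since $f(z_m)\in K_n$ for all $m\ge n$, we conclude that $w\in K_n$.
\end{proof}

\section{Flux inequality}
\label{sec:flux}

For $z\in\C$, let $F(z)$ be the center of the disk or point $\Phi(z)$. Thus $F=f$ in $\Omega\cap\C$, and $F=a_j^*$ on $B_j$. By Lemma \ref{lem:components}(ii), $F$ is continuous at every point outside $\bigcup_jB_j$, so it is a Borel function. By (i), it is bounded on $\overline B(0,R)$.

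\begin{lemma}
\label{lem:segment}
Let $L$ be a line with $\content(E_L)=0$. Then every segment $I=[p,q]\subset L$ satisfies
\[
|F(q)-F(p)|\le\int_{I\cap\Omega}|f'|\,ds+\sum_{j:\ \partial B_j\cap I\ne\emptyset}2r_j^*.
\]
\end{lemma}

\begin{proof}
If $I$ lies in some $B_j$, the left side is zero. So we may assume that $I$ meets $\partial B_j$ whenever it meets $B_j$.

The set $X=\bigcup_{z\in I}\Phi(z)$ is connected. Indeed, if it is covered by disjoint open sets $V_1,V_2$, then each $\Phi(z)$ lies in one of them. By Lemma \ref{lem:components}(ii), the sets $\{z\in I:\Phi(z)\subset V_i\}$ form a partition of $I$ into relatively open sets, so one of them is empty.

Since $F(p),F(q)\in X$, it follows that $|F(q)-F(p)|\le\content(X)$. Now $X$ is covered by $E_L$, by the disks $B_j^*$ with $\partial B_j\cap I\ne\emptyset$, and by the arcs $f(J)$, where $J$ runs over the countably many components of $I\cap\Omega$. As $\diam f(J)\le\int_J|f'|\,ds$, the lemma follows by subadditivity.
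\end{proof}

\begin{proposition}
\label{prop:flux}
Suppose that $\content(E_L)=0$ for almost every horizontal line $L$ and almost every vertical line $L$. Then
\begin{equation}
\label{eq:flux}
\pi R^2\le\int_D|f'|+\pi\sum_jr_jr_j^*.
\end{equation}
\end{proposition}

\begin{proof}
Fix $N$; if the list of disks is finite, let $N$ be its length. Let $\varepsilon>0$ be so small that the disks $\Delta_j=B(a_j,r_j+\varepsilon)$, $j\le N$, have disjoint closures contained in $B(0,R)$. Set
\[
G=\overline B(0,R)\setminus\bigcup_{j\le N}\Delta_j,
\]
and give $\partial G$ the positive orientation. The circles $\partial\Delta_j$ may cross $\C\setminus\Omega$; this does no harm, since $F$ is defined everywhere.

For all but finitely many $y$, the horizontal line at height $y$ meets $G$ in finitely many disjoint segments $[p_i(y),q_i(y)]$, with $p_i(y)$ to the left of $q_i(y)$. Parametrizing each half circle of $\partial G$ by $y$, we have
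\[
\int_{\partial G}F\,dy=\int_\R\sum_i\big(F(q_i(y))-F(p_i(y))\big)\,dy.
\]
Apply Lemma \ref{lem:segment} to these segments. They avoid $B_1,\dots,B_N$. For $j>N$, the set $\partial B_j$ meets at most two segments at each height, and it meets none unless $y$ lies in a certain interval of length $2r_j$. By Fubini's theorem,
\[
\bigg|\int_{\partial G}F\,dy\bigg|\le\int_D|f'|+8\sum_{j>N}r_jr_j^*.
\]
Vertical lines give the same bound for $\int_{\partial G}F\,dx$. Since $d\bar z=dx-i\,dy$, we obtain
\begin{equation}
\label{eq:green}
\frac12\bigg|\int_{\partial G}F\,d\bar z\bigg|\le\int_D|f'|+8\sum_{j>N}r_jr_j^*.
\end{equation}

We now look at each circle of $\partial G$. On the outer one $F=f$ and $d\bar z=-R^2z^{-2}\,dz$, so the normalization of $f$ at infinity gives
\[
\frac12\bigg|\int_{\partial B(0,R)}F\,d\bar z\bigg|=\pi R^2.
\]
On an inner one we may subtract a constant from $F$, which gives
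\[
\frac12\bigg|\int_{\partial\Delta_j}F\,d\bar z\bigg|\le\pi(r_j+\varepsilon)\sup_{\partial\Delta_j}|F-a_j^*|.
\]
For each $\eta>0$, Lemma \ref{lem:components}(ii) shows that $|F-a_j^*|<r_j^*+\eta$ in a neighborhood of $B_j$. Letting $\varepsilon\to0$ in \eqref{eq:green}, we therefore get
\[
\pi R^2-\pi\sum_{j\le N}r_jr_j^*\le\int_D|f'|+8\sum_{j>N}r_jr_j^*.
\]
Since $\sum_jr_jr_j^*$ converges, \eqref{eq:flux} follows on letting $N\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Let $f$ be a conformal map of $\Omega$ onto a circle domain $\Omega^*$. After postcomposing with a M\"obius transformation, we may assume that $f(\infty)=\infty$ and
\[
f(z)=z+\sum_{m\ge1}b_mz^{-m}\qquad(|z|\ge R).
\]
By Lemma \ref{lem:null} and Proposition \ref{prop:flux}, inequality \eqref{eq:flux} holds. Using $2uv\le u^2+v^2$ and then \eqref{eq:areas}, we find
\[
2\pi R^2\le\int_D\big(1+|f'|^2\big)+\pi\sum_j\big(r_j^2+(r_j^*)^2\big)\le\pi R^2+A.
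\]
Thus $A\ge\pi R^2$. On the other hand, by the formula behind the area theorem \cite[Section 2.1]{Duren}, the area enclosed by $f(\partial B(0,R))$ is
\[
A=\pi R^2-\pi\sum_{m\ge1}m|b_m|^2R^{-2m}.
\]
Hence every $b_m$ vanishes. So $f$ is the identity near $\infty$, and therefore in all of $\Omega$. \qed

\section{Further remarks}
\label{sec:remarks}

The arguments of Sections \ref{sec:flux} and \ref{sec:proof} apply to any normalized conformal map between circle domains for which the conclusion of Lemma \ref{lem:null} holds. If $\partial\Omega$ has $\sigma$-finite length, that conclusion is immediate. Almost every horizontal or vertical line $L$ then meets $\partial\Omega$ in a countable set \cite[Theorem 7.7]{Mattila}, so $E_L$ is countable. The same proof thus yields the rigidity theorem of \cite{HS94} and, as a special case, the rigidity of countably connected circle domains \cite{HS93}.

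\begin{thebibliography}{99}

\bibitem{Bonk}
M.~Bonk, \emph{Uniformization by square domains}, arXiv:1606.00349.

\bibitem{Duren}
P.~L. Duren, \emph{Univalent functions}, Springer, New York, 1983.

\bibitem{HS93}
Z.-X. He and O.~Schramm, \emph{Fixed points, Koebe uniformization and circle packings}, Ann. of Math. (2) \textbf{137} (1993), 369--406.

\bibitem{HS94}
Z.-X. He and O.~Schramm, \emph{Rigidity of circle domains whose boundary has $\sigma$-finite linear measure}, Invent. Math. \textbf{115} (1994), 297--310.

\bibitem{JS}
P.~W. Jones and S.~K. Smirnov, \emph{Removability theorems for Sobolev functions and quasiconformal maps}, Ark. Mat. \textbf{38} (2000), 263--279.

\bibitem{Mattila}
P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, Cambridge, 1995.

\bibitem{Newman}
M.~H.~A. Newman, \emph{Elements of the topology of plane sets of points}, Cambridge University Press, Cambridge.

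\bibitem{N23}
D.~Ntalampekos, \emph{Rigidity and continuous extension for conformal maps of circle domains}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2210.04740.

\bibitem{N24}
D.~Ntalampekos, \emph{CNED sets: countably negligible for extremal distances}, Selecta Math. (N.S.) \textbf{30} (2024).

\bibitem{N26}
D.~Ntalampekos, \emph{CNED sets and Sobolev removability}, arXiv:2612.05424.

\bibitem{NR}
D.~Ntalampekos and K.~Rajala, \emph{Exhaustions of circle domains}, preprint, 2023.

\bibitem{NY}
D.~Ntalampekos and M.~Younsi, \emph{Rigidity theorems for circle domains}, Invent. Math. \textbf{220} (2020), 129--183; arXiv:1809.05573.

\bibitem{NY26}
D.~Ntalampekos and M.~Younsi, \emph{Conformal rigidity: progress and challenges}, arXiv:2610.00560.

\bibitem{OAIKoebe}
OpenAI, \emph{Koebe's circle-domain conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{OAI}
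OpenAI, \emph{Removable boundaries and rigidity of circle domains}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Pom}
Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

\bibitem{Raj}
K.~Rajala, \emph{Rigid circle domains with non-removable boundaries}, arXiv:2409.19103.

\bibitem{Sch}
O.~Schramm, \emph{Transboundary extremal length}, J. Anal. Math. \textbf{66} (1995), 307--329.

\bibitem{SS}
W.~Smith and D.~A. Stegenga, \emph{H\"older domains and Poincar\'e domains}, Trans. Amer. Math. Soc. \textbf{319} (1990), 67--100.

\bibitem{Stein}
E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, 1970.

\bibitem{Why}
G.~T. Whyburn, \emph{Topological analysis}, Princeton University Press, Princeton, 1958.

\end{thebibliography}

\end{document}
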